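\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\title[A scale-invariant waist inequality]{A scale-invariant waist inequality for 3-manifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed three-manifold of positive scalar curvature has a singular foliation in which the ambient scalar curvature has universally bounded integral over each leaf. The area and diameter bounds of Liokumovich and Maximo persist when only the operator $-\gamma\Delta+R$ is bounded below, exactly for $\gamma\le 8$ and $\gamma<6$ respectively.
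\end{abstract}

\maketitle

\section{Introduction}

Let $(M^3,h)$ be a closed connected Riemannian manifold with scalar curvature $R_h$. Given $\gamma\ge0$ and a smooth function $V>0$, we write $-\gamma\Delta_h+R_h\ge V$ if
$$\int_M\gamma|\nabla\xi|^2+R_h\xi^2\ \ge\ \int_M V\xi^2\qquad\text{for all }\xi\in C^\infty(M).$$

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. If $-\gamma\Delta_h+R_h\ge V\ge\Lambda_0>0$ with $0\le\gamma\le8$, then $M$ carries a Morse function such that every connected component $\Sigma$ of every fiber satisfies
\begin{itemize}
\item[(a)] $\int_\Sigma V\,dA\le C$, and in particular $\Area(\Sigma)\le C/\Lambda_0$;
\item[(b)] if $\gamma<6$, then $\diam(\Sigma)\le 11r$, where $r=\pi\sqrt{\frac{2(8-\gamma)}{(6-\gamma)\Lambda_0}}$.
\end{itemize}
\end{theorem}

Diameters are measured in $M$. When $R_h>0$ we may take $\gamma=0$ and $V=R_h$, and we obtain
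\begin{equation}\label{total}
\int_\Sigma R_h\,dA\le C,\qquad \diam(\Sigma)\le\sqrt{\frac23}\,\frac{22\pi}{\sqrt{\min R_h}}.
\end{equation}

For $R_h\ge\Lambda_0$, diameter bounds go back to Gromov and Lawson \cite{GrLa83}. Liokumovich and Maximo \cite{LiMa20} constructed a Morse function whose fiber components have area at most $112\pi/\Lambda_0$, diameter at most $\sqrt{2/3}\,26\pi/\sqrt{\Lambda_0}$ and genus at most $2$. Liokumovich and Wang \cite{LiWa23} obtained area and diameter bounds on complete manifolds. These results use only the infimum of $R_h$, whereas \eqref{total} bounds areas in the scale-invariant metric $R_h\,h$. Such a bound was known for a single minimal surface of index one \cite{MaNe12}. Under a spectral hypothesis, the preprint \cite{OA26} treats $\gamma=4$ on complete manifolds and gives a map to a graph with fibers of diameter at most $500/\sqrt{\Lambda_0}$. That statement contains no area bound.

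Both ranges of $\gamma$ in Theorem \ref{main} are optimal.

\begin{theorem}\label{sharp}
For every $D>0$ the following holds.
\begin{itemize}
\item[(a)] If $\gamma>8$, there is a metric on $S^3$ with $-\gamma\Delta+R\ge1$ for which every Morse function has a fiber component of area larger than $D$.
\item[(b)] If $\gamma\ge6$, there is a metric on $S^3$ with $-\gamma\Delta+R\ge1$ for which every Morse function has a fiber component of diameter larger than $D$.
\end{itemize}
\end{theorem}

The value $\gamma=8$ gives the conformal Laplacian, and $\gamma=6$ is the threshold in the band inequalities of \cite{HKKZ24}. In two respects Theorem \ref{main} gives less than \cite{LiMa20}: we do not compute $C$, and we do not bound the genus. We do not know whether $C$ can be taken arbitrarily close to $24\pi$, the value on an equator of the round sphere.

The foliations of \cite{LiMa20} come from mean curvature flow, which decreases area but not $\int V$. We argue by contradiction. If there is no good foliation, then there is a measure that no surface with small $\int V$ can divide. This is a version of the tangles of Robertson and Seymour \cite{RoSe91}. We flow a mean convex surface until it presses against this measure, double the enclosed region, and start again equivariantly, in the spirit of the reflection arguments of \cite{GrLa80,Gr14}. Each round adds a mirror which the next minimal surface is forced to meet. But a surface of equivariant index one meets at most $53$ mirrors.

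Section 2 collects the facts about minimal surfaces that we need. Section 3 contains the induction on the number of mirrors. In Section 4 we cut $M$ into pieces of bounded diameter, build the Morse function, and give the examples.

\section{Minimal surfaces and manifolds with mirrors}

\subsection{Area and diameter estimates}
For $\gamma>0$ and a function $\psi>0$, put
$$\phi=\tfrac\gamma4\log\psi,\qquad g=e^{2\phi}h,\qquad \kappa=\tfrac{16}\gamma-2.$$
The formula for a conformal change gives
\begin{equation}\label{conf}
R_g=e^{-2\phi}\,\psi^{-1}(-\gamma\Delta_h+R_h)\psi+\kappa|\nabla\phi|_g^2 .
\end{equation}
In the setting of Theorem \ref{main}, let $\psi$ be the first eigenfunction of $-\gamma\Delta_h+R_h-V$. Then $\kappa\ge0$ and
\begin{equation}\label{hyp}
R_g\ge W+\kappa|\nabla\phi|_g^2,\qquad W:=e^{-2\phi}V\ge\Lambda_0e^{-2\phi}.
\end{equation}
Note that $W\,dA_g=V\,dA_h$. If $\gamma<6$, then $\alpha:=\frac32-\frac1\kappa$ is positive and $r=2\pi/\sqrt{\alpha\Lambda_0}$. We use the Gauss equation in the form
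\begin{equation}\label{gauss}
q:=|A|^2+\Ric(\nu,\nu)=\tfrac12(R_g+|A|^2+H^2)-K .
\end{equation}

\begin{lemma}\label{estimates}
Assume \eqref{hyp}, and let $\Sigma$ be a compact connected two-sided immersed minimal surface for $g$.
\begin{itemize}
\item[(a)] If $\Sigma$ is closed and stable, then $\int_\Sigma R_g\le4\pi\chi(\Sigma)$.
\item[(b)] If $\Sigma$ is closed of index one, then $\int_\Sigma R_g\le32\pi$ when $\Sigma$ is orientable, and $\int_\Sigma R_g\le28\pi$ when $\Sigma\cong\RP^2$.
\item[(c)] Let $\gamma<6$. If $\Sigma$ is stable and $\partial\Sigma\neq\emptyset$, every point is within $h$-distance $r$ of $\partial\Sigma$. If $\Sigma$ is closed of index at most one, its $h$-diameter is at most $2r$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (b) see \cite[Proposition A.1]{MaNe12} and the proof of \cite[Theorem 2.1]{LiMa20}. For (c), write the stability inequality in the metric $h$, using \eqref{hyp}, \eqref{gauss} and $K_g\,dA_g=(K_h-\Delta_\Sigma\phi)\,dA_h$:
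$$\int_\Sigma|\nabla\xi|^2+K_h\xi^2+2\xi\langle\nabla\xi,\nabla\phi\rangle\ \ge\ \frac12\int_\Sigma(\Lambda_0+\kappa|\nabla\phi|^2)\xi^2 .$$
Hence $-a\Delta+K_h\ge\Lambda_0/2$ with $a=1+2/\kappa<4$. On a surface with $-a\Delta+K\ge c>0$ and $a<4$, the distance to the boundary is at most $2\pi/\sqrt{(4-a)c}$ \cite[Theorem 2.8]{MPR08}. Here this number is $r$. Finally, on a surface of index at most one, one of any two disjoint balls is stable.
\end{proof}

\subsection{Mirrors}

\begin{definition}
A \emph{mirror structure of rank $j\ge0$} on a compact Riemannian 3-manifold $X$ is an isometric action of $G=(\mathbb Z/2)^j=\langle\sigma_1,\dots,\sigma_j\rangle$ such that
\begin{enumerate}
\item some compact domain with corners $P$ meets every orbit exactly once;
\item the stabilizer of each point is generated by the $\sigma_i$ that fix it, and these act on the tangent space as reflections in mutually orthogonal planes.
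\end{enumerate}
The fixed set $Z_i$ of $\sigma_i$, which may be empty, is a \emph{mirror}.
\end{definition}

A \emph{$G$-component} of an invariant set is the orbit of a connected component. The \emph{$G$-index} of a quadratic form is its index on invariant functions. We use the following elementary facts.
\begin{itemize}
\item The mirror $Z_i$ divides $X$ into two halves exchanged by $\sigma_i$. If $X$ is connected, so are the halves, and thus $Z_i$ has at most $b_1(X)+1$ components.
\item A $G$-component of a closed embedded invariant surface lies in $Z_i$, meets it orthogonally, or misses it.
\item Mirror structures pass to invariant domains, to manifolds cut along invariant surfaces, and to doubles. On a double we may add the new reflection to $G$.
\end{itemize}
A generic invariant metric is \emph{bumpy}, meaning that no closed immersed minimal surface has a nontrivial Jacobi field \cite{Wh17}.

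The next lemma rests on the improvement of the Yang--Yau inequality initiated by Ros. See \cite{Ca26} for related genus bounds.

\begin{lemma}\label{indexone}
Let $X$ be orientable, with $R>0$ and a mirror structure of rank $j$. Let $\Sigma$ be a closed embedded invariant minimal surface with one $G$-component, an invariant unit normal, and $G$-index at most one. Then $\int_\Sigma R\le2^j\cdot54\pi$, the number $b_1(\Sigma)$ is bounded in terms of $j$, and $\Sigma$ meets at most $53$ mirrors.
\end{lemma}

\begin{proof}
The surface $F=\Sigma\cap P$ is connected and orientable, and its boundary is piecewise geodesic with right angles. Let it have genus $p$, with $m$ boundary circles and $n$ corners. Embed $F$ isometrically in a closed orientable surface of genus $p$, and extend $q$ by zero. Since the Neumann index of $F$ is at most one, $-\Delta-q$ has at most one negative eigenvalue on the closed surface.

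For a bounded potential with this property, of any sign, $\int q$ is at most the supremum of $\lambda_1\cdot\Area$ over the conformal class (\cite{GNS16}, \cite[Theorem 2.7]{KNPP20}). By \cite[Theorem 1.1]{KaVi21}, this supremum is less than $8\pi(0.43p+2.86)$. Gauss--Bonnet gives $\int_FK=2\pi(2-2p-m-n/4)$, so \eqref{gauss} yields
$$\frac12\int_FR+0.56\,\pi p+2\pi m+\frac\pi2n<27\pi .$$
The number of mirrors met by $\Sigma$ is at most $m+n\le53$. Moreover $\chi(\Sigma)=2^j(2-2p-m-n/4)$, and $\Sigma$ has at most $2^j$ components.
\end{proof}

\begin{lemma}\label{minmax}
Let $Y$ be compact, with a mirror structure and a bumpy metric. Suppose $\partial Y$ is empty or a strictly stable minimal surface. Then the interior of $Y$ contains a closed embedded invariant minimal surface with one $G$-component, an invariant unit normal, and $G$-index at most one.
\end{lemma}

\begin{proof}
We follow the Allen--Cahn method of \cite{Gu18}. Extend the metric smoothly and invariantly to the double $Y'$ of $Y$, with $Y'=Y$ if $\partial Y=\emptyset$. Let
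$$E_\eps(u)=\int_{Y'}\frac\eps2|\nabla u|^2+\frac{(1-u^2)^2}{4\eps}.$$
As $\eps\to0$ this $\Gamma$-converges to a constant $h_0$ times the perimeter. We use two results of Chodosh and Mantoulidis \cite[Theorems 4.1 and 5.11]{ChMa20}.
\begin{itemize}
\item[(i)] Critical points of bounded energy and index subconverge to a smooth embedded minimal surface. Each component is two-sided of multiplicity one, unless its two-sided cover has a positive Jacobi field.
\item[(ii)] For a limit of multiplicity one, index plus nullity of the critical points is eventually at most that of the limit.
\end{itemize}

By strict stability, $Y$ is a strict local minimizer of perimeter in $L^1$ \cite{MoRo10}. Let $u_0=1$ on $Y$ and $u_0=-1$ elsewhere. The minimizers $u_\eps$ of $E_\eps$ in a small closed $L^1$-ball $\mathcal B$ about $u_0$ converge to $u_0$, and $E_\eps(u_\eps)\to h_0\Area(\partial Y)$ \cite{KoSt89}. Because
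\begin{equation}\label{lattice}
E_\eps(\min(u,v))+E_\eps(\max(u,v))=E_\eps(u)+E_\eps(v),
\end{equation}
we may replace $u_\eps$ by the minimum of its translates, and so assume it invariant. By (ii), the operator $-\eps^2\Delta+3u_\eps^2-1$ has first eigenvalue $\lambda>0$. Let $\xi>0$ be its first eigenfunction. (If $\partial Y=\emptyset$, then simply $u_\eps=1$.)

Consider $\tilde E(u)=E_\eps(u)+\frac{a}{4\eps}\int(u-u_\eps)_+^4$ with $a=3/\lambda$. At $u_\eps+\tau\xi$, the Euler--Lagrange expression of $\eps\tilde E$ equals
$$\lambda\tau\xi+3u_\eps(\tau\xi)^2+(1+a)(\tau\xi)^3,$$
which is positive for all $\tau>0$. Sliding these supersolutions down, we see that every critical point of $\tilde E$ lies below $u_\eps$, and so is critical for $E_\eps$.

Consider paths of invariant functions from $-1$ to $u_\eps$. Each crosses $\partial\mathcal B$. By $\Gamma$-convergence, their min-max value for $\tilde E$ has lower limit strictly larger than $h_0\Area(\partial Y)$. This value is also bounded as $\eps\to0$: take a path of bounded energy from $-1$ to $1$ \cite{Gu18}, form the minimum of its translates and $u_\eps$, and use \eqref{lattice}. The mountain pass theorem with index bound \cite{Gh93} gives an invariant critical point $v_\eps\le u_\eps$ at this level, of $G$-index at most one. Neumann bracketing over the translates of the fundamental domain bounds its full index by $2^j$.

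Outside $Y$ we have $v_\eps\to-1$ locally uniformly, so the limit surface lies in $Y$ \cite{HuTo00}. By (i) it has multiplicity one. Its area exceeds that of $\partial Y$, so it has a $G$-component $\Sigma$ in the interior. Having multiplicity one, the limit bounds the invariant set where $v_\eps\to1$ \cite{HuTo00}, and this gives an invariant normal $\nu$.

Finally, extend an invariant normal field $\zeta\nu$ to an invariant field $T$, supported near $\Sigma$ and parallel along short normal geodesics. By the formula for the limit of second inner variations \cite{Ga20}, the second variation of $E_\eps$ at $v_\eps$ in the invariant direction $\langle\nabla v_\eps,T\rangle$ tends to $h_0\int_\Sigma(|\nabla\zeta|^2-q\zeta^2)$. Hence $\Sigma$ has $G$-index at most one.
\end{proof}

\section{Mean curvature flow and inseparable measures}

\subsection{Decomposition into regions}
We need the following results of White on the level set flow. Part (d) is from \cite{Wh95} and the others are from \cite{Wh00}.

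\begin{theorem}\label{white}
Let $K$ be a compact domain with smooth strictly mean convex boundary in a Riemannian 3-manifold, and let $K_t$ be its level set flow.
\begin{itemize}
\item[(a)] The sets $K_t$ decrease and their volume is continuous.
\item[(b)] For almost every $t$, $\partial K_t$ is smooth and strictly mean convex.
\item[(c)] If $0<s<t$ and $K_t\subset E\subset K_s$, then $K_t$ has no larger perimeter than $E$.
\item[(d)] Each component of $K\setminus K_t$ contains exactly one component of $\partial K$, and this inclusion is surjective on $\pi_1$.
\item[(e)] The boundary of $\bigcap_tK_t$ is a closed embedded minimal surface, possibly empty, whose two-sided cover is stable.
\end{itemize}
\end{theorem}

The next statement is an equivariant analogue of the decomposition in \cite{LiMa20}.

\begin{proposition}\label{regions}
Let $X$ be compact and orientable, with a mirror structure of rank $j$, a bumpy metric with $R>0$, and strictly mean convex (possibly empty) boundary. There are finitely many disjoint closed invariant minimal surfaces, called \emph{walls}, each with one $G$-component and $\int R\le2^j\cdot54\pi$, such that the following holds.

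Let $N$ be a \emph{region}, that is, a $G$-component of $X$ cut along the walls. Then $\partial N=\Sigma\sqcup S$. Here $S$ is a union of stable minimal spheres, and $\Sigma$ is either a $G$-component of $\partial X$ or one side of a surface as in Lemma \ref{indexone}. There are compact invariant neighborhoods $N_t\subset N\setminus\Sigma$ of $S$, for $t>0$, with $\bigcap_tN_t=S$. They satisfy {\rm(a)--(d)} of Theorem \ref{white} with $N$, $\Sigma$ and the frontier of $N_t$ in place of $K$, $\partial K$ and $\partial K_t$. For small $t$ we may take $N\setminus N_t$ to be an arbitrarily thin collar of $\Sigma$, with frontier $C^1$-close to $\Sigma$.
\end{proposition}

\begin{proof}
Consider closed connected embedded minimal surfaces whose two-sided cover is stable. These covers are spheres of bounded area. By the curvature estimates for stable surfaces and bumpiness, there are finitely many. Cut $X$ along a maximal invariant disjoint family of them. In each resulting $G$-component that does not meet $\partial X$, cut further along the surface given by Lemma \ref{minmax}. That surface is unstable by maximality. This defines the walls.

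Let $N$ be a region, let $S$ be the stable minimal part of $\partial N$, and let $\Sigma\ne\emptyset$ be the rest. Push $\Sigma$ slightly inward and $S$ slightly outward, using first Jacobi eigenfunctions on minimal components. We get an invariant strictly mean convex domain $K$, in which the collars added beyond $S$ have a strictly mean convex foliation. Set $N_t=K_t\cap N$.

By the maximum principle, $S$ stays in the interior of $K_t$, and no closed minimal surface in $K$ enters the added collars. By (e) and maximality, the boundary of $\bigcap K_t$ lies in $S$. Since every component of $K\setminus S$ meets $\partial K$, we get $\bigcap N_t=S$. Now (d) shows that each component of $N$ contains exactly one component of $\Sigma$. Thus $\Sigma$ is a single $G$-component.
\end{proof}

\subsection{Inseparable measures}

\begin{definition}
A \emph{weighted manifold of type $(j,\beta)$} is a compact connected orientable Riemannian 3-manifold $X$, with a mirror structure of rank $j$ and an invariant Lipschitz function $W$, such that
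\begin{enumerate}
\item $0<W<R$ and $b_1(X)\le\beta$;
\item each component of $\partial X$ is strictly mean convex and has $\int W<60\pi$;
\item if $j\ge1$, each component of $\partial X$ is a sphere.
\end{enumerate}
\end{definition}

An invariant set $A$ of finite perimeter is \emph{admissible} if it contains or misses a neighborhood of each boundary component. Its \emph{cost} $c(A)$ is the integral of $W$ over its reduced boundary in the interior of $X$.

\begin{definition}
An invariant measure $\mu$ on $X$ is \emph{$k$-inseparable} if
\begin{enumerate}
\item it is absolutely continuous in the interior, and $\frac34<\mu(X)\le1$;
\item each $G$-component of $\partial X$ has measure less than $\frac14$;
\item every admissible set $A$ with $c(A)\le k$ is either \emph{light}, $\mu(A)<\frac14$, or \emph{heavy}, $\mu(A)>\frac34$.
\end{enumerate}
\end{definition}

We use the same words for regions and for non-orientable manifolds. As long as the costs involved add up to at most $k$, the following facts are immediate.
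\begin{itemize}
\item[(H1)] Exactly one of a set and its complement is heavy.
\item[(H2)] A heavy set minus a light set is heavy.
\item[(H3)] If a heavy set is a finite union of admissible sets with disjoint closures, one of them is heavy.
\end{itemize}

\begin{proposition}\label{mirror}
For all $j,\beta$ there is $k=k(j,\beta)$ with the following property. If $\mu$ is $k$-inseparable on a weighted manifold of type $(j,\beta)$, then some heavy set of cost at most $k$ has closure disjoint from one of $Z_1,\dots,Z_j$. In particular, there is no $k(0,\beta)$-inseparable measure on a weighted manifold of type $(0,\beta)$.
\end{proposition}

\begin{proof}
We prove the statement directly for $j\ge54$, and by downward induction for smaller $j$. Below, ``bounded'' means bounded in terms of $j$ and $\beta$. We choose $k$ at the end, larger than twice all the bounds that occur. We may thus perturb the metric and assume it is bumpy. Put $L=2^j\cdot60\pi$.

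\smallskip
\textbf{1. Reduction to one region.}
Form a graph whose vertices are the regions of Proposition \ref{regions}. Its edges are the walls that produce two boundary $G$-components when we cut. Its first Betti number is at most $b_1(X/G)\le\beta$. Delete at most $\beta$ edges to obtain a spanning tree.

Each edge of the tree divides $X$ into two admissible sets of cost at most $(\beta+1)L$. Orient the edge toward the heavy one, and let $N$ be a sink. Let $\Gamma$ be a $G$-component of $\partial N$. If $\Gamma$ comes from an edge of the tree, define the \emph{branch} $B_\Gamma$ to be the light side of that edge. Otherwise let $B_\Gamma$ be empty.

Define $\mu_N$ on $N$ by restricting $\mu$ and adding the mass $\mu(B_\Gamma)$, spread uniformly, on each $\Gamma$. For an admissible $E\subset N$ put $E^+=E\cup\bigcup_{\Gamma\subset E}B_\Gamma\subset X$. Then
$$\mu(E^+)=\mu_N(E),\qquad c(E^+)\le c(E)+\beta L .$$
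So $\mu_N$ is $(k-\beta L)$-inseparable.

We claim that it suffices to find a heavy set $E\subset N$ of bounded cost whose closure in $N$ contains no fixed point of some $\sigma_i$. Given such a set, the wall corresponding to any $\Gamma\subset E$ cannot meet $Z_i$ orthogonally, so it lies in $Z_i$ or misses $Z_i$. At most $\beta+1$ walls lie in $Z_i$, and they are not edges. Remove thin neighborhoods of them from $E^+$.

Suppose the wall misses $Z_i$ but the closure of $B_\Gamma$ meets it. Then $B_\Gamma$ contains a component of $Z_i$ or is adjacent to a deleted edge. There are at most $3\beta+1$ such branches, and we remove them too. We have removed a bounded number of light sets of bounded cost. By (H2) the remainder is heavy, and its closure misses $Z_i$. This proves the claim.

\smallskip
\textbf{2. The case $j\ge54$.}
Write $\partial N=\Sigma\sqcup S$ as in Proposition \ref{regions}. A sphere in $\partial X$ meets at most three mirrors, since $(\mathbb Z/2)^4$ does not act effectively on $S^2$. Together with Lemma \ref{indexone}, this shows that $\Sigma$ misses some mirror $Z_i$. Hence $\sigma_i$ preserves no component of $\Sigma$. By (d) it preserves no component of $N\setminus N_t$. So it has no fixed point in $N\setminus S$, and therefore none in $N$. We take $E=N$.

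\smallskip
\textbf{3. Stopping the flow.}
Now let $j<54$. Let $t$ be a time at which the frontier $\Sigma_t$ of $N_t$ is smooth, and let $N'$ be a component of $N_t$. We first bound the topology of the double $X'$ of $N'$ along its frontier. By Mayer--Vietoris and (d),
$$b_1(N)\le\beta+b_1(\Sigma),\qquad b_1(\Sigma_t)\le2b_1(N\setminus N_t)\le2b_1(\Sigma),\qquad b_1(N')\le b_1(N)+b_1(\Sigma_t).$$
The number $b_1(\Sigma)$ is bounded, by Lemma \ref{indexone} or because $b_1(\partial X)\le2\beta$. Since $N\setminus N_t$ has at most $2^j$ components, the frontier of $N'$ has at most $b_1(N)+2^j$ components. Hence $b_1(X')\le\beta'$ for some $\beta'=\beta'(j,\beta)$. Set
$$k'=k(j+1,\beta'),\qquad B=\max(k',L).$$

Let $T$ be the supremum of the times $t$ for which $N_t$ contains a heavy set of cost at most $B$. For small $t$ the set $N_t$ itself qualifies, so $T>0$. For large $t$, the set $N_t$ lies in disjoint neighborhoods of the $G$-components of $S$, each of measure less than $\frac14$. So $T<\infty$ by (H3).

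Choose $s<T<t$ close to $T$, with $\Sigma_t$ smooth and strictly mean convex. Let $Q\subset N_s$ be heavy with $c(Q)\le B$. Apply (c) to the competitors $N_t\cup(Q\cap\{W>\tau\})$ and integrate in $\tau$. The coarea formula gives
$$c(N_t)\le c(N_t\cup Q)+\int_{N_s\setminus N_t}|\nabla W| .$$
We also have $c(Q\cap N_t)+c(Q\cup N_t)\le c(Q)+c(N_t)$. If $t-s$ is small, then by (a) the set $Q\cap N_t$ has cost at most $B+1$ and measure larger than $\frac12$. So it is heavy. By (H3), $Q'=Q\cap N'$ is heavy for some $G$-component $N'$ of $N_t$.

If some $\sigma_i$ has no fixed point in $N'$, we take $E=Q'$ and are done. Otherwise every $\sigma_i$ preserves the components of $N'$, because $G$ is abelian. So $N'$ is connected.

\smallskip
\textbf{4. Adding a mirror.}
We smooth the metric on the double $X'$, as in \cite{GrLa80}. Near the frontier it has the form $dx^2+g_{|x|}$. Let $\theta_0$ be a smooth even function, equal to $|x|$ for $|x|\ge1$, with $\theta_0''>0$ on $(-1,1)$. Put $\theta(x)=\delta\theta_0(x/\delta)$. The scalar curvature of $dx^2+g_{\theta(x)}$ is
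$$R+(1-\theta'^2)(2K-R)+2\theta''H,$$
where $R$, $K$ and $H>0$ are evaluated on the parallel surface at distance $\theta(x)$ from the frontier. As $\delta\to0$ this is at least $R-o(1)$, and the metrics converge uniformly. A further small invariant conformal change makes the minimal spheres of $\partial X'$ strictly mean convex. With the new reflection $\sigma_{j+1}$ and the even extension of $W$, the manifold $X'$ is now of type $(j+1,\beta')$.

Let $\mu'$ be obtained by sharing $\mu_N|_{Q'}$ equally between the two halves of $X'$. For an admissible $A\subset X'$ we have
$$\mu'(A)=\mu_N(A\cap Q'),\qquad c(A\cap Q')\le c(A)+B+1 .$$
(The cost of $A$ counts both halves, which absorbs the change of metric.) So $\mu'$ is $k'$-inseparable. By induction there is a heavy set $A\subset X'$ of cost at most $k'$ whose closure misses the mirror of some $\sigma_i$.

Suppose $i=j+1$. Then $A\cap N'$ stays away from the frontier of $N'$, so its cost in $N$ is at most $k'\le B$. It is heavy and lies in $N_t$, which contradicts $t>T$. Hence $i\le j$, and $E=A\cap Q'$ is the set required in Step 1.
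\end{proof}

\begin{definition}
A compact Riemannian 3-manifold $X$ with a weight is \emph{$k$-separable} if it carries no $k$-inseparable probability measure, where $G$ is the trivial group.
\end{definition}

\begin{corollary}\label{separable}
Suppose that $X$, or its orientation cover if $X$ is non-orientable, is a weighted manifold of type $(0,\beta)$. Then $X$ is $3k(0,\beta)$-separable.
\end{corollary}

\begin{proof}
Only the non-orientable case needs an argument. Let $k=k(0,\beta)$, let $\tau$ be the deck transformation, and suppose that $\mu$ is a $3k$-inseparable probability measure. Lift $\mu$ with half of its mass on each sheet. Proposition \ref{mirror} gives an admissible set $A$ in the cover with $c(A)\le k$ and measure in $[\frac14,\frac34]$.

Divide $X$ into the sets $X_0,X_1,X_2$ of points with $0$, $1$ or $2$ preimages in $A$. Each has cost at most $k$, so one is heavy. The measure of $A$ forces it to be $X_1$. Now lift $\mu|_{X_1}$ to the single sheet $A\setminus\tau A$. Proposition \ref{mirror} gives a set $A'$ with $c(A')\le k$ and measure in $[\frac14,\frac34]$. The projection of $A'\cap(A\setminus\tau A)$ has the same measure and has cost at most $3k$, a contradiction.
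\end{proof}

\section{Diameter bounds and the proofs of the theorems}

In this section $C$ denotes universal constants.

\subsection{Pieces of bounded diameter}

\begin{proposition}\label{pieces}
Under the assumptions of Theorem \ref{main} there is a closed embedded surface $\Gamma\subset M$ such that each component $X$ of $M$ cut along $\Gamma$, with the metric $h$ and the weight $V$, has these properties:
\begin{enumerate}
\item $\int V\le C$ on each component of $\partial X$;
\item $X$ is $C$-separable;
\item if $\gamma<6$, the diameter of $X$ in $M$ is at most $10.9\,r$.
\end{enumerate}
\end{proposition}

\begin{proof}
The estimates below have room to spare, so we suppress errors that can be made arbitrarily small. Thus we may assume that $\gamma>0$ and that the metric $g$ in \eqref{hyp} is bumpy.

By \cite[Theorem 2.7]{LiMa20}, disjoint minimal surfaces cut $(M,g)$ into manifolds $N$ of the following kind. Each is a handlebody of genus at most two, or $\RP^2\times[0,1]$, with some balls removed. One boundary component $\Sigma$ has index one, and $\pi_1(\Sigma)\to\pi_1(N)$ is onto. The other boundary components are stable spheres or projective planes.

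If $\gamma\ge6$, these are our pieces. A small conformal change makes their boundaries strictly mean convex, and we apply Lemma \ref{estimates} and Corollary \ref{separable} with the weight $W/4$ and $\beta=2$. From now on $\gamma<6$.

\smallskip
\textbf{1. Attaching cylinders.}
Let $S$ be a stable boundary component of $N$, and let $\omega>0$ be its first Jacobi eigenfunction. Attach $S\times[0,\infty)$ with the metric $g|_S+\omega^2dx^2$. Its slices are totally geodesic. By \eqref{gauss} its scalar curvature $2K-2\Delta\omega/\omega$ is at least $R_g|_S$.

Two metrics that agree along a common minimal boundary can be glued to a smooth metric by a $C^0$-small change near the interface, with an arbitrarily small loss in a continuous lower bound for scalar curvature (\cite[Theorem 5]{BMN11}, \cite{BaHa23}). Extend $\phi$ and $W$ to be independent of $x$, and smooth them by a $1$-Lipschitz reparametrization of the normal coordinate. We obtain a manifold $\hat N$ on which \eqref{hyp} holds, and on which we again put $h=e^{-2\phi}g$.

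If the cylinders are truncated at any height, compressing them into thin collars gives a diffeomorphism onto $N$. It is almost $1$-Lipschitz and almost preserves $\phi$ and $W$. So it is enough to decompose a truncation of $\hat N$.

\smallskip
\textbf{2. Bands.}
Let $d$ be the $h$-distance to $\Sigma$ in $\hat N$. Following \cite[Corollary 10.11]{GrLa83} and \cite[Lemma 4.1]{LiMa20}, we show that a path connected set $Y\subset\{s\le d\le s+\rho\}$ satisfies
\begin{equation}\label{band}
\diam_h Y\le6r+2\rho .
\end{equation}
For $s\le2r$ this follows from $\diam_h\Sigma\le2r$. Let $s>2r$ and $y_1,y_2\in Y$. Form a loop from shortest paths $c_i$ joining $\Sigma$ to $y_i$, a path in $Y$, and a path in $\Sigma$ chosen to make the loop contractible. After a small perturbation, the loop bounds a disc of least $g$-area \cite{MeYa82}, immersed in its interior \cite{Gul73}. By Lemma \ref{estimates}, each point of the disc is within $r$ of the loop.

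For $r<s'<s-r$, the level $\{d=s'\}$ in the disc contains a connected set joining $c_1$ to $c_2$. All its points are within $r$ of $c_1\cup c_2$. So one of them is within $r$ of both a point $z_1\in c_1$ and a point $z_2\in c_2$. Since $d(z_i)\ge s'-r$, the distance from $z_i$ to $y_i$ is at most $s+\rho-s'+r$. Letting $s'\to s-r$ proves \eqref{band}.

\smallskip
\textbf{3. Cutting along $\mu$-bubbles.}
Smooth $d$ slightly, and put $w=\frac65r$ and $\Lambda_1=\frac{25}{36}\Lambda_0$. On the band $\{nw<d<(n+1)w\}$, for $n\ge0$, define
$$\eta=e^{-\phi}m(d),\qquad m(d)=\sqrt{\Lambda_1/\alpha}\,\cot(\pi d/w).$$
Then $2|m'|=\alpha m^2+\Lambda_1$. Using \eqref{hyp} and $2|\eta||\nabla\phi|\le\kappa|\nabla\phi|^2+\eta^2/\kappa$, we get
\begin{equation}\label{bubble}
R_g+\tfrac32\eta^2-2|\nabla\eta|\ \ge\ W-\Lambda_1e^{-2\phi}\ >\ \tfrac14W .
\end{equation}
Let $E_n$ be Gromov's $\mu$-bubble in this band (see \cite{Gr19}, \cite[Section 3]{ChLi24}). It contains a neighborhood of $\{d\le nw\}$ and has closure in $\{d<(n+1)w\}$. It minimizes $\Area_g(\partial E)-\int_E\eta$ under compactly supported changes in the band. Its frontier $\Gamma_n$ is smooth, with $H=\eta$. By the second variation, \eqref{gauss} and \eqref{bubble}, each component of $\Gamma_n$ satisfies $\int W/4\le4\pi\chi$. So it is a sphere or a projective plane.

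Cut along $\Gamma_0,\dots,\Gamma_{n_0}$, where $\{d<n_0w\}\supset N$, and truncate the cylinders beyond the last band. By \eqref{band}, the pieces inside $E_{n_0}$ have diameter at most $6r+4w=10.8\,r$. Each remaining piece is compressed into a thin collar of a stable surface of diameter at most $2r$. This proves (1) and (3).

\smallskip
\textbf{4. Making the pieces mean convex.}
Let $X$ be a piece in $E_n\setminus E_{n-1}$. The first and last pieces are treated in the same way. For a smooth function $\xi$ on $X$, let $\zeta=|\eta|\xi^2$ on $U=X\cap\{d>(n+\frac12)w\}$, where $\eta<0$, and let $\zeta=0$ elsewhere. Compare $E_n$ with $E_n\setminus\{\zeta>\tau\}$ and integrate in $\tau$. This gives
$$2\int_{\Gamma_n\cap X}\zeta\ \le\ 2\int_U\big(|\nabla\zeta|+\eta\zeta\big)\ \le\ \int_U8|\nabla\xi|^2+\big(2|\nabla\eta|-\tfrac32\eta^2\big)\xi^2,$$
where we used $4|\eta\xi\nabla\xi|\le8|\nabla\xi|^2+\frac12\eta^2\xi^2$. Enlarging $E_{n-1}$ gives the same inequality for $\Gamma_{n-1}$, on the disjoint set $X\cap\{d<(n-\frac12)w\}$.

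These two inequalities control the negative part of the mean curvature of $\partial X$, since the rest of $\partial X$ is minimal. By \eqref{bubble},
$$\int_X8|\nabla\xi|^2+\big(R_g-\tfrac14W\big)\xi^2+2\int_{\partial X}H\xi^2>0\qquad\text{for all }\xi\not\equiv0 .$$
The first eigenvalue of this form stays positive if $H$ is replaced by $H-\eps$. Let $u>0$ be the corresponding eigenfunction. The metric $u^4g$ has strictly mean convex boundary, and its scalar curvature is larger than $W'=u^{-4}W/4$. Moreover $W'dA_{u^4g}=\frac14W\,dA_g$.

In the orientation cover we have cut only along spheres, so the first Betti number is still at most $2$. The boundary components there have $\int W'\le56\pi$. Now (2) follows from Corollary \ref{separable}.
\end{proof}

\subsection{Construction of the Morse function}
The passage from balanced separators to a tree decomposition is standard in graph theory \cite{RoSe86}. We apply it to a fine triangulation.

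\begin{proof}[Proof of Theorem \ref{main}]
We work in the metric $Vh$, in which cost is area. Let $\Gamma$ be as in Proposition \ref{pieces}. For small $\delta$, choose a smooth triangulation whose 3-simplices have $C$-bi-Lipschitz parametrizations by a regular tetrahedron of side $\delta$ \cite{BDG18}. Let $C_1\delta\ge\delta$ bound their diameters. Call a vertex \emph{black} if it is within $2C_1\delta$ of $\Gamma$, and \emph{white} otherwise.

For each piece $X$ we form a graph. Its vertices are the white vertices in $X$ and the components of $\partial X$. Its edges are the edges of the triangulation with a white endpoint in $X$, where a black endpoint is replaced by the nearby component of $\partial X$. White vertices have degree at most $C$. By (1), the other vertices have degree at most $C\delta^{-2}$. Let $e(\A)$ be the number of edges leaving a set of vertices $\A$.

\smallskip
\textbf{1. Splitting.}
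We claim that for a large universal $D$, every $\A$ with $|\A|\ge2$ and $e(\A)\le D\delta^{-2}$ splits into two nonempty sets satisfying the same bound. If $e(\A)\le\frac12D\delta^{-2}$, split off any one vertex.

Otherwise, for $v\in\A$ let $p_v$ be the proportion of the edges leaving $\A$ that start at $v$. Then $p_v\le C\delta^2/D$ for white $v$, and $p_v\le C/D<\frac14$ for the others. Spread the mass $p_v$ uniformly over the ball $B(v,\delta)$, or over the boundary component $v$. By (2), some admissible set $A$ with $c(A)\le C$ has measure in $[\frac14,\frac34]$.

For each vertex $v$ of the graph, let $u_v$ be the proportion of its ball or boundary component that lies in $A$. Put $\A'=\{v:u_v>\frac12\}$. Attach outer collars to $X$, and add to $A$ the collars over the boundary components it contains. This creates no new boundary. By the relative isoperimetric inequality, each edge leaving $\A'$ forces area at least $\delta^2/C$ of $\partial A$ within distance $C\delta$ of its white endpoint. Likewise, for white $v$,
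$$\min(u_v,1-u_v)\le C\delta^{-2}\Area(\partial A\cap B(v,\delta)).$$
These balls have bounded overlap, so
$$e(\A')\le C\delta^{-2},\qquad\Big|\sum_{v\in\A}p_vu_v-\sum_{v\in\A\cap\A'}p_v\Big|\le\frac CD\le\frac18 .$$
Thus $\A\cap\A'$ and $\A\setminus\A'$ are nonempty, and each has $e\le(\frac78D+C)\delta^{-2}\le D\delta^{-2}$. This proves the claim.

\smallskip
\textbf{2. A piecewise linear function.}
Start from the full vertex set and split repeatedly. We get partitions $\mathcal P_0,\mathcal P_1,\dots,\mathcal P_T$, the last one into singletons. We may use the same $T$ for all pieces. For white $v$, let $\ell(v)\in\{1,\dots,T\}$ be the first $n$ for which $v$ has a neighbor outside its part of $\mathcal P_n$. For black $v$, put $\ell(v)=T+2$. Extend $\ell$ linearly over the simplices.

Let $Y$ be a connected set on which $n<\ell<n+2$, for an integer $n$. We claim that $Y$ meets at most $C\delta^{-2}$ simplices, and that it lies in one piece or within $C\delta$ of one component of $\Gamma$.

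If $n\ge T$, every simplex meeting $Y$ has a black vertex, and the claim follows from (1). Let $n<T$. The smallest simplex containing a given point of $Y$ has a \emph{high} vertex, with $\ell>n$, and a white \emph{low} vertex, with $\ell\le n+1$. These may coincide. In particular $n\ge0$, and $Y$ misses $\Gamma$, so it lies in one piece.

The open stars of the high vertices cover $Y$, and a white high vertex has all its neighbors in its own part of $\mathcal P_n$. Since $Y$ is connected, all these high vertices belong to one part $\A$ of $\mathcal P_n$. A low vertex outside $\A$ is an endpoint of an edge leaving $\A$. A low vertex in $\A$ is an endpoint of an edge leaving one of the at most two parts of $\mathcal P_{n+1}$ inside $\A$. So there are at most $3D\delta^{-2}$ low vertices, which proves the claim.

\smallskip
\textbf{3. Smoothing.}
It remains to find a Morse function $f$ with $|f-\ell|<\frac12$ whose fibers have area at most $C\delta^2$ in each simplex. Step 2 then applies to each fiber component, and gives (a) and, for small $\delta$, also (b).

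Perturb the values of $\ell$ at the vertices to make them distinct. The resulting piecewise linear function $f_0$ satisfies the area bound in each simplex. Let $f_s$ be its mollification at scale $s\to0$. In the rest of this step, $K$ and the implied constants may depend on $f_0$ but not on $s$.

At distance more than $s$ from the 2-skeleton, $f_s$ is $C^1$-close to $f_0$, so it has no critical points and the area bound persists. Next, for large $K$, a ball of radius $2s$ at distance at least $Ks$ from the vertices meets only 3-simplices that share an edge. In the direction of this edge, the derivative of $f_0$ has one sign and is bounded away from zero. So in the concentric ball of radius $s$, the function $f_s$ has no critical points and its fibers are uniformly Lipschitz graphs. Since $f_0$ is nonconstant on every triangle, the part of a fiber within $s$ of the 2-skeleton and away from the vertices is covered by $O(1/s)$ such balls. Its area is therefore $O(s)$.

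Finally, on the ball of radius $3Ks$ about a vertex $v$, the rescalings of $f_s-f_0(v)$ by $1/s$ converge smoothly to a fixed function. Make this function Morse by a fixed small compactly supported perturbation, and add the rescaled perturbation to $f_s$. For small $s$ the result is Morse, and its fibers have area $O(s^2)$ in this ball. This gives $f$.
\end{proof}

\subsection{The range of $\gamma$}
For related flexibility when $\gamma>8$, see \cite{AFH26}. The second example below was suggested by Xu's surfaces of large diameter \cite{Xu22} and by the drawstrings of Kazaras and Xu \cite{KaXu23}.

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Here $\kappa<0$. Let $g$ be round of large radius $\rho$, and let $x$ be a coordinate function. Put $\phi=\frac Bn\sin(nx)$, $h=e^{-2\phi}g$ and $\psi=e^{4\phi/\gamma}$. By \eqref{conf}, the quadratic form of $-\gamma\Delta_h+R_h$ at $\psi\xi$ equals
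$$\int\psi^2\Big(\gamma|\nabla\xi|_h^2+e^{2\phi}\big(R_g+|\kappa||\nabla\phi|_g^2\big)\xi^2\Big)\,dv_h .$$
As $n\to\infty$, we have $\phi\to0$ uniformly, and the potential converges weakly-$*$ in $L^\infty$ to $R_g+\frac12|\kappa|B^2|\nabla x|^2$. The first eigenvalue of the limiting form tends to infinity with $B$. So $-\gamma\Delta_h+R_h\ge1$ for a metric $h$ uniformly close to $g$.

The Reeb graph of a Morse function on $S^3$ is a tree. Hence some fiber component cuts $S^3$ into parts that each have at most half the volume. Summing the isoperimetric inequality over these parts shows that its area is at least $\rho^2/C$.

(b) It suffices to treat $\gamma=6$. Let $h=ds^2+a_1(s)^2d\theta_1^2+a_2(s)^2d\theta_2^2$ for $0\le s\le L$, and let $\psi=\psi(s)$. With $p_i=a_i'/a_i$ and $y=\psi'/\psi$, we compute
$$\frac{(-6\Delta+R)\psi}\psi=-(2p_1+2p_2+6y)'-\frac32(p_1+p_2+2y)^2-\frac12(p_1-p_2)^2 .$$
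Fix a cutoff $0\le\vartheta\le1$, equal to $1$ near $0$ and vanishing on $[1,\infty)$. Put $I=2\int_0^\infty(1-\vartheta^2)s^{-2}ds$. For large $L$ define
$$u(s)=\frac{\vartheta\big((L/I-1)s\big)}s,\qquad v(s)=\frac{\vartheta(L-s)}{L-s}.$$
Let $z$ solve $-z'=1+2u^2+2v^2$, with $z=L-I-s$ on $[1,L-1]$. By the choice of $I$, we have $z=2/s-s$ near $0$ and $z=(L-s)-2/(L-s)$ near $L$. Set
$$p_1=2u-v-\frac z2,\qquad p_2=u-2v-\frac z2,\qquad y=\frac z2-u+v .$$
Since $uv=0$, the formula above gives $(-6\Delta+R)\psi=\psi$.

Near $s=0$ we may normalize $a_1=se^{s^2/4}$, while $a_2$ and $\psi$ are constant multiples of $e^{s^2/4}$ and $e^{-s^2/4}$. Near $s=L$ the same holds in the variable $L-s$, with $a_1$ and $a_2$ exchanged. Thus $h$ and $\psi$ are smooth on $S^3$, and $-6\Delta+R\ge1$.

The value $a_2(L-1)$ does not depend on $L$, and $p_2=-(L-I-s)/2$ on $[1,L-1]$. So $a_2\ge L$ on $[1,3L/4]$ when $L$ is large. Opposite sides of the square
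$$\{\theta_1=0,\ L/4\le s\le L/2,\ 0\le\theta_2\le\pi\}$$
are therefore at distance at least $L/5$ in $S^3$. By the Lebesgue covering theorem, every continuous real function on a square has a fiber component meeting two opposite sides. Taking $L>5D$ completes the proof.
\end{proof}

\begin{thebibliography}{HKKZ24}
\small

\bibitem[AFH26]{AFH26} G. Antonelli, G. Frenck and B. Hanke, \emph{Spaces of metrics with positive spectral scalar curvature}, arXiv:2607.28467.

\bibitem[BH23]{BaHa23} C. B\"ar and B. Hanke, \emph{Boundary conditions for scalar curvature}, Perspectives in scalar curvature, Vol. 2, World Scientific, 2023.

\bibitem[BDG18]{BDG18} J.-D. Boissonnat, R. Dyer and A. Ghosh, \emph{Delaunay triangulation of manifolds}, Found. Comput. Math. 18 (2018).

\bibitem[BMN11]{BMN11} S. Brendle, F. C. Marques and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011).

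\bibitem[Can26]{Ca26} R. Caniato, \emph{Topology, Morse index, and area of minimal surfaces in three-manifolds}, arXiv:2609.32001.

\bibitem[CL24]{ChLi24} O. Chodosh and C. Li, \emph{Generalized soap bubbles and the topology of manifolds with positive scalar curvature}, Ann. of Math. 199 (2024).

\bibitem[CM20]{ChMa20} O. Chodosh and C. Mantoulidis, \emph{Minimal surfaces and the Allen--Cahn equation on 3-manifolds: index, multiplicity, and curvature estimates}, Ann. of Math. 191 (2020).

\bibitem[Gas20]{Ga20} P. Gaspar, \emph{The second inner variation of energy and the Morse index of limit interfaces}, J. Geom. Anal. 30 (2020).

\bibitem[Gho93]{Gh93} N. Ghoussoub, \emph{Duality and perturbation methods in critical point theory}, Cambridge Univ. Press, 1993.

\bibitem[GNS16]{GNS16} A. Grigor'yan, N. Nadirashvili and Y. Sire, \emph{A lower bound for the number of negative eigenvalues of Schr\"odinger operators}, J. Differential Geom. 102 (2016).

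\bibitem[Gro14]{Gr14} M. Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. 12 (2014).

\bibitem[Gro19]{Gr19} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[GL80]{GrLa80} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. 111 (1980).

\bibitem[GL83]{GrLa83} M. Gromov and H. B. Lawson, \emph{Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983).

\bibitem[Gua18]{Gu18} M. Guaraco, \emph{Min-max for phase transitions and the existence of embedded minimal hypersurfaces}, J. Differential Geom. 108 (2018).

\bibitem[Gul73]{Gul73} R. Gulliver, \emph{Regularity of minimizing surfaces of prescribed mean curvature}, Ann. of Math. 97 (1973).

\bibitem[HKKZ24]{HKKZ24} S. Hirsch, D. Kazaras, M. Khuri and Y. Zhang, \emph{Spectral torical band inequalities and generalizations of the Schoen--Yau black hole existence theorem}, Int. Math. Res. Not. (2024).

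\bibitem[HT00]{HuTo00} J. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. 10 (2000).

\bibitem[KNPP20]{KNPP20} M. Karpukhin, N. Nadirashvili, A. Penskoi and I. Polterovich, \emph{Conformally maximal metrics for Laplace eigenvalues on surfaces}, arXiv:2003.02871.

\bibitem[KV21]{KaVi21} M. Karpukhin and D. Vinokurov, \emph{The first eigenvalue of the Laplacian on orientable surfaces}, arXiv:2106.00627.

\bibitem[KX23]{KaXu23} D. Kazaras and K. Xu, \emph{Scalar curvature lower bound under drawstrings}, preprint, 2023.

\bibitem[KS89]{KoSt89} R. Kohn and P. Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh A 111 (1989).

\bibitem[LM20]{LiMa20} Y. Liokumovich and D. Maximo, \emph{Waist inequality for 3-manifolds with positive scalar curvature}, arXiv:2012.12478.

\bibitem[LW23]{LiWa23} Y. Liokumovich and Z. Wang, \emph{On the waist and width inequality in complete 3-manifolds with positive scalar curvature}, arXiv:2308.04044.

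\bibitem[MN12]{MaNe12} F. C. Marques and A. Neves, \emph{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. 161 (2012).

\bibitem[MPR08]{MPR08} W. Meeks, J. P\'erez and A. Ros, \emph{Stable constant mean curvature surfaces}, Handbook of geometric analysis, No. 1, International Press, 2008.

\bibitem[MY82]{MeYa82} W. Meeks and S.-T. Yau, \emph{The existence of embedded minimal surfaces and the problem of uniqueness}, Math. Z. 179 (1982).

\bibitem[MR10]{MoRo10} F. Morgan and A. Ros, \emph{Stable constant-mean-curvature hypersurfaces are area minimizing in small $L^1$ neighborhoods}, Interfaces Free Bound. 12 (2010).

\bibitem[Ope26]{OA26} OpenAI, \emph{Spectral scalar curvature and Urysohn width in dimension three}, preprint, github.com/openai/math, 2026.

\bibitem[RS86]{RoSe86} N. Robertson and P. Seymour, \emph{Graph minors. II. Algorithmic aspects of tree-width}, J. Algorithms 7 (1986).

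\bibitem[RS91]{RoSe91} N. Robertson and P. Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, J. Combin. Theory Ser. B 52 (1991).

\bibitem[Whi95]{Wh95} B. White, \emph{The topology of hypersurfaces moving by mean curvature}, Comm. Anal. Geom. 3 (1995).

\bibitem[Whi00]{Wh00} B. White, \emph{The size of the singular set in mean curvature flow of mean-convex sets}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Whi17]{Wh17} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017).

\bibitem[Xu22]{Xu22} K. Xu, \emph{On closed surfaces with nonnegative curvature in the spectral sense}, preprint, 2022.

\end{thebibliography}

\end{document}
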